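\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\smin}{\mathrm{s}_{\min}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\BPP}{\mathbf{BPP}}
\newcommand{\PPAD}{\mathbf{PPAD}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Finding Real Zeros of Structured Random Systems]{The Complexity of
Finding a Real Zero of a Structured Random Polynomial System}
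\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cost of finding a real zero of $m$ random forms of fixed degree in
$n$ variables, drawn from linear spaces with dispersion constant $\sigma$.
Under a mild centering hypothesis, Newton's method from a random point succeeds
when $m\leq cn/\sigma^2$. This is optimal up to the constant: in every even
degree $d\geq 20$ the problem is NP-hard when $m\geq Cn/\sigma^2$. We also show
that the real analogue of Smale's 17th problem is intractable for structured
square systems. It is NP-hard for well-conditioned Gaussian systems of bounded
dispersion, PPAD-hard in odd degree with dispersion arbitrarily close to $1$,
and NP-hard for Gaussian trinomials.
\end{abstract}

\maketitle

\section{Introduction}
Smale's 17th problem asks whether a complex zero of a random polynomial system
can be found in polynomial time on average \cite{Smale}. The answer is yes
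\cite{BP,BC,Lairez}, and it remains yes for certain structured families
\cite{BCL}. In applications one usually wants a {\em real} zero, and the
equations usually lie in a small linear space of polynomials. It is natural to
hope that randomness makes this problem tractable as well.

Erg\"ur, Paouris, and Rojas \cite{EPR} approached the question through
condition numbers, and they isolated a parameter of the structure, the
dispersion constant, that governs their estimates. The running time of
algorithms was left open. We show here that the same parameter locates the
boundary between polynomial time and NP-hardness, and that square systems lie
on the hard side. The precise statements are Theorems \ref{easy}, \ref{even},
\ref{odd}, and \ref{sparse}. We begin with the setting.

\subsection{How does one measure a linear structure?}
Let $H_d$ be the space of real forms of degree $d$ in $n$ variables. We give it
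the Bombieri-Weyl inner product, in which the monomials are orthogonal and
$\norm{x^\alpha}_W^2=\binom{d}{\alpha}^{-1}$. We write $|\cdot|$ for the
Euclidean norm and $\int$ for the average over $S^{n-1}$. For a polynomial map
$P$ we put $\norm{P}_\infty:=\max_{x\in S^{n-1}}|P(x)|$, and $\nabla P(x)$ is
the restriction of the derivative $DP(x)$ to $x^\perp$. For a matrix $A$ we put
$\smin(A):=\min_{|\lambda|=1}|A^T\lambda|$. A {\em real zero} of a system of
forms always means a zero on $S^{n-1}$.

\begin{dfn}[Dispersion constant \cite{EPR}]
Let $F\subseteq H_d$ be a linear space without a common real zero, and let
$u=(u_1,\ldots,u_M)$ be an orthonormal basis of $F$. We set
\[ \sigma(F):=\frac{\max_{x\in S^{n-1}}|u(x)|}{\min_{x\in S^{n-1}}|u(x)|}
\quad\text{and}\quad \bar\sigma(F):=\Big(\int|u|^2\Big)^{1/2}. \]
A {\em structure} is a tuple $E=(E_1,\ldots,E_m)$ of such spaces
$E_i\subseteq H_{d_i}$, and its {\em dispersion constant} is
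$\sigma(E):=\max_i\sigma(E_i)$. It is {\em square} if $m=n-1$. We write $F^m$
for $(F,\ldots,F)$. \dia
\end{dfn}

The full space $H_d$ has the smallest possible dispersion constant, namely $1$.

\begin{dfn}[Real condition number \cite{Cucker}]
For a system $P$ of $n-1$ forms of degree $d$,
\[ \tilde\kappa(P):=\sup_{x\in S^{n-1}}
\frac{\norm{P}_W}{\sqrt{|P(x)|^2+\smin(\nabla P(x))^2/d}}.\ \text{\dia} \]
\end{dfn}

The estimates of \cite{EPR} for $\E\log\tilde\kappa(P)$ are of order
$n\log(d\,\sigma(E))+\log\dim E$. They suggest that polynomially many digits
suffice to work with a structured random system. They do not tell us how to
locate a zero.

\subsection{Existing results for finding real zeros}
Efficient algorithms are known at two extremes. The first is the dense,
orthogonally invariant case.

\begin{thm}[Montanari, Subag \cite{MS1}]
Let $P$ consist of $m$ independent standard Gaussian elements of
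$H_{d_1},\ldots,H_{d_m}$, and let $d=\max_i d_i$. If $d<n^2$ and
$m=\lfloor n-C\sqrt{n\log n}\rfloor$, or if $d\geq n^2$ and $m=n-1$, then a
real zero of $P$ can be approximated in polynomial time with high probability.
\end{thm}

For other orthogonally invariant ensembles, the same authors found the
threshold for algorithms that depend in a Lipschitz way on their input
\cite{MS2,MS3}. The second extreme is the sparsest possible one.

\begin{thm}[Paouris, Phillipson, Rojas \cite{PPR}]\label{binomial}
For $n$ Gaussian binomials of degree at most $d$ in $n$ variables, with a
nonsingular exponent matrix, one can approximate a real root, or decide that
there is none, in $O(n^2\log(nd))$ arithmetic operations on average.
\end{thm}

It is asked in \cite{PPR} whether $(t\log d)^{O(1)}$ operations suffice on
average for a random system with $t$ terms in total. We know of no earlier
polynomial-time algorithm for general linear structures, and of no earlier
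hardness result for finding their real zeros when the coefficients are random.

\subsection{Which structures should be allowed?}
Small dispersion does not by itself produce real zeros.

\begin{ex}
For even $d$, the line spanned by $(x_1^2+\cdots+x_n^2)^{d/2}$ has dispersion
constant $1$, and none of its nonzero elements has a real zero.
\end{ex}

So we ask that the constant part of a random element should not dominate.

\begin{dfn}[Balanced space]
A space $F$ with orthonormal basis $u$ is {\em balanced} if
$\abs{\int u}^2\leq\frac12\int|u|^2$. A structure is balanced if all of its
spaces are. \dia
\end{dfn}

Every space of forms of odd degree, and every space of harmonic forms of
positive degree, is balanced, because then $\int u=0$. So is $H_d$, for which
$\abs{\int u}^2=\iint\langle x,y\rangle^d\leq 1/n$.

\subsection{Models of randomness and of computation}\label{model}
Fix an orthonormal basis $u_i$ of each $E_i$. A {\em sub-Gaussian system in $E$
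with constant $K\geq1$} is a system
$(\langle g_1,u_1\rangle,\ldots,\langle g_m,u_m\rangle)$ in which all the
coordinates $g_{ij}$ are independent, have mean $0$ and variance $1$, and
satisfy $\Prob(|g_{ij}|\geq t)\leq 2e^{-t^2/K^2}$ for $t>0$. Unlike \cite{EPR},
we assume independent coordinates but need no small ball hypothesis, so random
signs are allowed. If the $g_{ij}$ are standard normal we speak of the
{\em Gaussian system} in $E$.

Our lower bounds concern randomized Turing machines. Such a machine receives
rational bases of the $E_i$, and it may read the binary digits of the
coordinates of $P$ in these bases. Time is measured against the size of the
bases.

\begin{dfn}
An algorithm {\em solves} a class of structures if, for every $E$ in the class
and the Gaussian system $P$ in $E$, it outputs a point within distance $1/n$ of
a real zero of $P$ with probability at least $1/2$. We call $E$ {\em feasible}
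if $P$ has a real zero with probability at least $0.99$. \dia
\end{dfn}

\subsection{Our Results}
The letters $c$ and $C$ denote positive universal constants, which may change
from line to line.

\medskip
\noindent
\textbf{Below the threshold a random point is an approximate zero.}
The Newton operator on the sphere is
\[ N_P(x):=\frac{x+v}{|x+v|},\qquad v:=-\nabla P(x)^\dagger P(x), \]
where $\dagger$ is the Moore-Penrose inverse. Our first theorem covers the
average case ($Q=0$) and the smoothed setting together.

\begin{thm}\label{easy}
Let $E=(E_1,\ldots,E_m)$ be a balanced structure, let $d:=\max_id_i$, and let
$G$ be a sub-Gaussian system in $E$ with constant $K$. Assume that
\[ m\leq r:=\frac{c\,n}{K^4d^4\log(ed)\,\sigma(E)^2}. \]
Let $Q=(q_1,\ldots,q_m)$, with $q_i\in H_{d_i}$, satisfy
$\norm{(q_i/\bar\sigma(E_i))_{i\leq m}}_\infty\leq\sqrt r$, and put $P:=Q+G$.
Let $x_0$ be an independent uniform point of $S^{n-1}$, and let
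$x_{k+1}:=N_P(x_k)$. Then, with probability at least $1-Ce^{-r}$, there is a
nonsingular real zero $\zeta$ of $P$ with
\[ |x_k-\zeta|\leq 4^{-2^k}\qquad\text{for all }k\geq0. \]
\end{thm}

Thus accuracy $\delta$ costs $O(\log\log(1/\delta))$ evaluations of $P$ and its
Jacobian, and as many linear solves.

\medskip
\noindent
\textbf{Above the threshold the problem is NP-hard.}
One might expect a cleverer algorithm to reach much further than Newton's
method. It can gain at most a constant factor.

\begin{thm}\label{even}
Fix an even $d\geq20$, a number $\eps>0$, and a polynomial-time computable
function $m=m(n)$ with $n^\eps\leq m\leq n-1$. Unless $\NP\subseteq\BPP$, no
polynomial-time algorithm solves the class of balanced feasible structures
$F^m$ with $F\subseteq H_d$ and
\[ \sigma(F)\leq C\sqrt{n/m}. \]
For $m=n-1$ this remains true if we also require that
$\Prob(\tilde\kappa(P)\leq n^d)\geq0.99$.
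\end{thm}

The last assertion shows that the difficulty is not caused by
ill-conditioning. Combining the two theorems gives the threshold.

\begin{cor}\label{threshold}
Let $d$ and $m$ be as in Theorem \ref{even}. There is a $c_d>0$ such that the
class of balanced feasible structures with $m$ equations of degree $d$ and
dispersion constant at most $\sigma=\sigma(n)$
\begin{enumerate}
\item can be solved in polynomial time if $m\sigma^2\leq c_d\,n$;
\item cannot be solved in polynomial time if $m\sigma^2\geq Cn$, unless
$\NP\subseteq\BPP$.
\end{enumerate}
\end{cor}

\noindent
\textbf{Square systems of odd degree.}
In odd degree every square system has a real zero, by the Borsuk-Ulam theorem,
so NP-hardness is not to be expected. Finding the zero is nevertheless as hard
as finding a Nash equilibrium, even when the dispersion constant is almost that
of $H_d$.

\begin{thm}\label{odd}
For every $\eps>0$ there is a $d_0$ such that the following holds for each odd
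$d\geq d_0$. If a polynomial-time algorithm solves the class of structures
$F^{n-1}$ with $F\subseteq H_d$ and $\sigma(F)\leq1+\eps$, then every problem
in $\PPAD$ can be solved in randomized polynomial time.
\end{thm}

\noindent
\textbf{Sparse systems.}
A simpler construction shows that Theorem \ref{binomial} does not extend from
two terms to three.

\begin{thm}\label{sparse}
From a 3-CNF formula one can compute in polynomial time $n$ sets of monomials
in $n$ variables, each with at most three monomials of degree at most $6$, with
the following property. If the coefficients are independent standard
Gaussians, then with probability $1-O(1/n)$ the resulting system has a root in
$\R^n$ if and only if the formula is satisfiable, and all of its real roots are
nonsingular.
\end{thm}

So in the Turing model the question of \cite{PPR} has a negative answer unless
$\NP\subseteq\BPP$. In the unit-cost real number model used in \cite{PPR}, a
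positive answer would give a randomized polynomial-time algorithm for 3-SAT in
that model.

\begin{rem}
The hard structures above are built for the purpose, and our lower bounds say
nothing about square systems in $H_d$ itself. For odd degree we leave open the
range between Theorems \ref{easy} and \ref{odd}. We do not claim that the
dependence on $d$ in Theorem \ref{easy} is optimal. \dia
\end{rem}

The outline of the proof of Theorem \ref{easy}, in which a well-conditioned
Jacobian at a random starting point is compared with a global bound on second
derivatives, is familiar from the study of overparametrized models; see
\cite{OS} and \cite[App.\ D]{MS2}. What makes it work for an arbitrary
structure is that the inequalities of Poincar\'e and Bernstein force the
evaluation map of each $E_i$ to vary in about $n/(d\sigma)^2$ directions or
more. The principle that hardness at inverse polynomial accuracy survives noise
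comes from the smoothed analysis of games \cite{CDT,BBHR}. The obstacle in our
setting is that bounded dispersion keeps the noise in every equation at full
strength at every point of the sphere.

\section{Background and Basic Estimates}
Distances on the sphere are geodesic. We first record the consequences of
Bernstein's inequality that we need. They are close to the Kellogg-type bounds
used in \cite{EPR}.

\begin{lem}\label{bernstein}
Let $f:S^{n-1}\to\R^k$ be a polynomial map of degree at most $d$.
\begin{enumerate}
\item Along any great circle, parametrized by arc length,
$|f'|\leq d\norm{f}_\infty$ and $|f''|\leq d^2\norm{f}_\infty$.
\item The functions $\smin(\nabla f(x))$ and $\norm{\nabla f(x)}_{\HS}$ are
Lipschitz with constants $d^2\norm{f}_\infty$ and
$\sqrt n\,d^2\norm{f}_\infty$, respectively.
\end{enumerate}
\end{lem}
\begin{proof}
For a unit vector $\lambda$, the restriction of $\langle\lambda,f\rangle$ to a
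great circle is a trigonometric polynomial of degree at most $d$. So (1) is
Bernstein's inequality. The Riemannian Hessian of $\langle\lambda,f\rangle$ is
symmetric, so by (1) its norm is at most $d^2\norm{f}_\infty$. Hence the
covariant derivative of $\nabla f$ in a unit direction has operator norm at
most $d^2\norm{f}_\infty$. It also has rank less than $n$, and (2) follows.
\end{proof}

\begin{lem}\label{supnorm}
Let $m\leq2n$, and let $u_1,\ldots,u_m$ be polynomial maps of degree at most
$d$ with $\norm{u_i}_\infty\leq\sigma$. Let $G=(\langle g_i,u_i\rangle)_{i\leq
m}$ with $g_{ij}$ as in Section \ref{model}. Then
$\norm{G}_\infty\leq CK\sigma\sqrt{n\log(ed)}$ with probability at least
$1-e^{-n}$.
\end{lem}
\begin{proof}
Take a $\frac1{2d}$-net of $S^{n-1}$ with at most $(Cd)^n$ points and a
$\frac12$-net of $S^{m-1}$ with at most $C^m$ points. By Lemma
\ref{bernstein}, $\norm{G}_\infty\leq4\max\langle\lambda,G(x)\rangle$, where
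$x$ and $\lambda$ range over the nets. Hoeffding's inequality
\cite[Prop.\ 5.10]{V} gives
$\Prob(\langle\lambda,G(x)\rangle\geq t)\leq\exp(1-ct^2/(K\sigma)^2)$ for each
pair. Now take a union bound.
\end{proof}

We will also use the following concentration inequality.

\begin{thm}\cite[Thm.\ 2.1]{RV}\label{HW}
Let $A$ be a fixed matrix, and let $g$ be a vector whose coordinates are as in
Section \ref{model}. Then for all $t\geq0$,
\[ \Prob\left(\big||Ag|-\norm{A}_{\HS}\big|>t\right)\leq
2\exp\left(-\frac{ct^2}{K^4\norm{A}^2}\right). \]
\end{thm}

The last tool is a Newton-Kantorovich criterion for underdetermined systems
(compare \cite{PT}), which we prove in the form that we need.

\begin{lem}\label{newton}
Let $P$ be a system of forms of degree at most $d$, and let $x_0\in S^{n-1}$.
Suppose that
\[ B\geq d^2\norm{P}_\infty,\qquad \smin(\nabla P(x_0))\geq\mu>0,\qquad
|P(x_0)|\leq\frac{\mu^2}{16B}. \]
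Then the Newton iterates $x_k$ satisfy $\smin(\nabla P(x_k))\geq\mu/2$, and
they converge to a zero $\zeta$ of $P$ with $|x_k-\zeta|\leq4^{-2^k}$.
\end{lem}
\begin{proof}
Suppose that $\nabla P(x)$ is surjective, and let $v\neq0$ be the Newton step
at $x$. The point $N_P(x)$ lies at distance $\theta=\arctan|v|$ from $x$ in the
direction $v$. Since $1-\theta/|v|\leq|v|^2/3$, Taylor's formula and Lemma
\ref{bernstein} give
\[ |P(N_P(x))|\leq\Big(1-\frac{\theta}{|v|}\Big)|P(x)|+\frac{B\theta^2}{2}
\leq B|v|^2. \]
Put $\rho_k:=4B|P(x_k)|/\mu^2$, so that $\rho_0\leq1/4$. As long as
$\smin(\nabla P(x_k))\geq\mu/2$, the step at $x_k$ has length at most
$\mu\rho_k/(2B)$, and therefore $\rho_{k+1}\leq\rho_k^2$. The total length of
these steps is at most $\mu/(6B)$. By Lemma \ref{bernstein}, $\smin(\nabla P)$
then drops by at most $\mu/6$, so the induction continues for all $k$. The
iterates converge to a zero $\zeta$. Finally,
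$\mu\leq d\norm{P}_\infty\leq B$ gives
$|x_k-\zeta|\leq\frac12\sum_{j\geq k}4^{-2^j}\leq4^{-2^k}$.
\end{proof}

\section{Smallest Singular Value Estimates}
The next lemma is the only place where balancedness is used.

\begin{lem}\label{typical}
Let $u$ be a polynomial map of degree at most $d$ with $\int|u|^2=1$,
$\abs{\int u}^2\leq\frac12$, and $\norm{u}_\infty\leq\sigma$. Suppose that
$d^4\sigma^2\leq n/20$. Then a uniform point $x\in S^{n-1}$ satisfies
\[ |u(x)|\leq2\quad\text{and}\quad\norm{\nabla u(x)}_{\HS}\geq\sqrt n/4 \]
with probability at least $1-4\exp(-cn/(d^4\sigma^2))$.
\end{lem}
\begin{proof}
We use two classical facts about a Lipschitz function $f$ on $S^{n-1}$
\cite{Ledoux}. The first is the Poincar\'e inequality
$(n-1)\mathrm{Var}(f)\leq\int|\nabla f|^2$. The second is L\'evy's inequality
$\Prob(|f-\int f|\geq t)\leq2\exp(-cnt^2/\mathrm{Lip}(f)^2)$.

Let $h(x):=\norm{\nabla u(x)}_{\HS}$. Applying the Poincar\'e inequality to
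each coordinate of $u$, we get
\[ \int h^2\geq(n-1)\Big(\int|u|^2-\Big|\int u\Big|^2\Big)\geq\frac{n-1}{2}. \]
By Lemma \ref{bernstein} we have $\mathrm{Lip}(h)\leq\sqrt n\,d^2\sigma$, so a
second application gives $\mathrm{Var}(h)\leq n/10$. Since $n\geq20$, it
follows that $\int h\geq\sqrt n/2$. Also $\int|u|\leq1$ and
$\mathrm{Lip}(|u|)\leq d\sigma$. Both claims now follow from L\'evy's
inequality.
\end{proof}

\begin{lem}\label{singular}
Let $A_1,\ldots,A_m$ be matrices with the same number of columns, such that
$\norm{A_i}\leq L$ and $\norm{A_i}_{\HS}\geq b$. Let $J$ have rows $g_i^TA_i$,
with $g_{ij}$ as in Section \ref{model}. If $m\leq cb^2/(K^4L^2)$, then
\[ \Prob\left(\smin(J)<b/2\right)\leq2\exp\left(-cb^2/(K^4L^2)\right). \]
\end{lem}
\begin{proof}
Multiplying rows by factors in $(0,1]$ cannot increase $\smin(J)$, so we may
assume that $\norm{A_i}_{\HS}=b$ for all $i$. For a unit vector $\lambda$ we
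have $J^T\lambda=A_\lambda g$, where $g=(g_1,\ldots,g_m)$ and
$A_\lambda:=[\lambda_1A_1^T\ \cdots\ \lambda_mA_m^T]$. Note that
$\norm{A_\lambda}_{\HS}=b$ and
$\norm{A_\lambda}^2=\norm{\sum_i\lambda_i^2A_i^TA_i}\leq L^2$. By Theorem
\ref{HW} and a union bound, outside an event of the stated probability we have
$\frac78b\leq|J^T\lambda|\leq\frac98b$ on a $\frac14$-net of $S^{m-1}$. Then
$\norm{J}\leq\frac32b$, and so $\smin(J)\geq\frac78b-\frac38b=b/2$.
\end{proof}

\section{Proof of Theorem \ref{easy}}
Rescaling the equations does not change the Newton step at a point where the
Jacobian is surjective. So we divide $u_i$ and $q_i$ by $\bar\sigma(E_i)$.
Writing $\sigma:=\sigma(E)$, we then have
\[ \int|u_i|^2=1,\qquad\Big|\int u_i\Big|^2\leq\frac12,\qquad
\norm{u_i}_\infty\leq\sigma,\qquad\norm{Q}_\infty\leq\sqrt r. \]
Throughout, the constant in the definition of $r$ is taken small enough. Note
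that $r\geq m\geq1$ gives $d^4\sigma^2\leq n/20$.

We first choose $x_0$. By Lemma \ref{typical}, with probability at least
$1-4re^{-2r}$ we have $|u_i(x_0)|\leq2$ and
$\norm{\nabla u_i(x_0)}_{\HS}\geq\sqrt n/4$ for all $i$. Fix such an $x_0$.
Each of the following bounds then holds with probability at least $1-Ce^{-r}$:
\[ \smin(\nabla G(x_0))\geq\frac{\sqrt n}{8},\qquad |G(x_0)|\leq CK\sqrt r,
\qquad\norm{G}_\infty\leq CK\sigma\sqrt{n\log(ed)}. \]
The first is Lemma \ref{singular} with $A_i=\nabla u_i(x_0)$, $L=d\sigma$, and
$b=\sqrt n/4$. The second follows from Hoeffding's inequality for
$\langle\lambda,G(x_0)\rangle$ and a union bound over a $\frac12$-net of
$S^{m-1}$, since $m\leq r$. The third is Lemma \ref{supnorm}.

By Lemma \ref{bernstein} we have $\norm{\nabla Q(x_0)}\leq d\sqrt r\leq\sqrt
n/40$. So for $P=Q+G$ we may take $\mu:=\sqrt n/10$ and
$B:=CKd^2\sigma\sqrt{n\log(ed)}$ in Lemma \ref{newton}, and we have
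$|P(x_0)|\leq CK\sqrt r$. Therefore
\[ \frac{16B\,|P(x_0)|}{\mu^2}\leq
CK^2d^2\sigma\sqrt{\frac{r\log(ed)}{n}}\leq1, \]
and Lemma \ref{newton} completes the proof. \hfill$\blacksquare$

\begin{rem}
This also proves Corollary \ref{threshold}(1). Choose $c_d$ so small that
$m\sigma^2\leq c_dn$ implies both $m\leq r$ and $Ce^{-r}\leq1/4$. We need
$O(\log\log n)$ Newton steps. With the normalization above,
$\smin(\nabla P)\geq\mu/2$ along the iteration and $B\leq n^{O(1)}$, so each
step amplifies rounding errors by a factor $n^{O(1)}$. Hence polynomially many
digits suffice. \dia
\end{rem}

\section{From Polynomial Maps to Linear Structures}
Our lower bounds use the following observation. If $u=(u_1,\ldots,u_M)$ is a
vector of forms and $G$ is an $m\times M$ matrix, then $x$ is a zero of $Gu$
exactly when $u(x)\in\ker G$. When $G$ has independent standard normal entries,
this kernel is a uniformly random subspace. We will design maps $\psi$ that are
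hard to steer into such a subspace. Their coordinates will not be orthonormal,
and the next lemma repairs this without noticeably changing their values.

From now on degrees are fixed, and the constants in $O(\cdot)$ may depend on
them.

\begin{lem}\label{padding}
Let $d-d'\geq18$ be even, and let $M\leq2n$. Let $\psi=(\psi_1,\ldots,\psi_M)$
consist of forms of degree $d'$, with $\norm{\psi}_\infty\leq n$. Choose
independent uniform signs $\eps_{jS}$, put
\[ u_j:=|x|^{d-d'}\psi_j+n^{-2}\sum_{S\subseteq\{1,\ldots,n\},\ |S|=d}
\eps_{jS}\prod_{a\in S}x_a, \]
and let $F\subseteq H_d$ be the span of $u_1,\ldots,u_M$. Let
$R^2:=n^{-4}\binom nd/d!$. Then the following hold with probability $1-o(1)$ as
$n\to\infty$.
\begin{enumerate}
\item We have $\norm{u-\psi}_\infty\leq1/n$.
\item The space $F$ has an orthonormal basis $R^{-1}Tu$, where
$\norm{T-I}\leq n^{-2}$.
\item For $m\leq n$, the Gaussian system in $F^m$ is within total variation
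distance $O(1/n)$ of $R^{-1}Gu$, where $G$ is an $m\times M$ matrix of
independent standard normal entries.
\end{enumerate}
\end{lem}
\begin{proof}
The squares of the squarefree monomials of degree $d$ sum to at most $1$ on the
sphere. So Lemma \ref{supnorm} gives $\norm{u-\psi}_\infty=O(n^{-3/2})$, which
proves (1).

Every monomial of $|x|^{d-d'}\psi_j$ is divisible by a square. So the Gram
matrix of $u$ is $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$
are the Gram matrices of the first and the second summands. We have
$\Gamma_2=R^2\binom nd^{-1}\eps\eps^T$, where $\eps$ is the matrix of signs.
Hence $\E\norm{R^{-2}\Gamma_2-I}_{\HS}^2\leq M^2/\binom nd$.

To bound $\Gamma_1$, recall that the Bombieri-Weyl norm of a form is the
Euclidean norm of its symmetric tensor. It is submultiplicative, because
symmetrization is an orthogonal projection. By polarization, the entries of the
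tensor of $f\in H_{d'}$ are $O(\norm{f}_\infty)$. Since
$\norm{\,|x|^2}_W^2=n$, for every unit vector $\lambda$ we obtain
\[ \lambda^T\Gamma_1\lambda\leq
n^{(d-d')/2}\norm{\langle\lambda,\psi\rangle}_W^2
=O\big(n^{(d+d')/2+2}\big)=O(n^{d-7})=O(n^{-3}R^2). \]
Thus $\norm{R^{-2}\Gamma-I}=O(n^{-3})$ with probability $1-o(1)$, and (2) holds
with $T:=R\,\Gamma^{-1/2}$.

The Gaussian system in $F^m$ is $R^{-1}GTu$. The relative entropy between the
laws of $GT$ and $G$ is $O(mM\norm{T-I}^2)=O(n^{-2})$, so (3) follows from
Pinsker's inequality.
\end{proof}

If $\psi$ has rational coefficients then $u$ is a rational basis of $F$ that
can be written down in polynomial time. Polynomially many digits of the entries
of $R^{-1}G$ can be sampled in polynomial time, up to an exponentially small
error in total variation. So a reduction can run a given algorithm on the
Gaussian system in $F^m$, and we may analyze the system $P=Gu$ in its place.

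\section{Proof of Theorem \ref{even}}
We reduce from the following problem: given distinct four-element sets
$C_1,\ldots,C_L\subseteq\{1,\ldots,s\}$, find $\xi\in\{\pm1\}^s$ with
$\sum_{j\in C_i}\xi_j=0$ for all $i$. Deciding whether a solution exists is
NP-complete. Indeed, this problem is obtained from positive one-in-three
satisfiability \cite{Schaefer} by adding one common new variable to all the
triples.

Choose $n=s^{O(1/\eps)}$ so that $m=m(n)\geq s^{20}$. We assume that $m$ is
large, and $o(1)$ refers to $m\to\infty$. We set $\eta:=3m^{-2/5}$, and note
that
\begin{equation}\label{scales}
s^5\eta=o(1)\qquad\text{and}\qquad s^3\eta^2=o(m^{-3/5}).
\end{equation}

\medskip
\noindent
\textbf{The construction.}
Let $k:=\lfloor m/4\rfloor$ and $l:=m-k-s-2$. We split the $n$ variables as
\[ x=(x_0,y_0,y,z,v,t)\in\R\times\R\times\R^k\times\R^l\times\R^s\times
\R^{n-m}. \]
The instance enters only through the quadratic form
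\[ H(v):=\frac1{4L}\sum_{i=1}^L\Big(\sum_{j\in C_i}v_j\Big)^2,\qquad
0\leq H(v)\leq|v|^2. \]
Let $w=(w_1,\ldots,w_k)$ be a quadratic map in the $n'\geq n/2$ variables
$(z,t)$. Each $w_j$ is the sum of all $\binom{n'}2$ squarefree quadratic
monomials in these variables, with independent uniform coefficients
$\pm20/\lceil\sqrt k\,\rceil$. These monomials are orthogonal on the sphere,
and each has mean square $1/(n(n+2))$. Together with Lemma \ref{supnorm}, this
shows that with probability $1-o(1)$,
\begin{equation}\label{wbounds}
\int|w|^2\geq40\qquad\text{and}\qquad|w(z,t)|\leq A\,(|z|^2+|t|^2),
\end{equation}
where $A:=\lceil C\sqrt{n/m}\,\rceil$. Let $\psi$ be the quadratic map with the
following $l+k+3+(s-1)+1=m+1$ coordinates:
\[
\begin{array}{cl}
\text{(I)}&x_0z,\\
\text{(II)}&20Ax_0y+w(z,t),\\
\text{(III)}&|z|^2-x_0^2,\quad|v|^2-x_0^2,\quad|y|^2+y_0^2-x_0^2,\\
\text{(IV)}&v_j^2-v_{j+1}^2\quad(1\leq j<s),\\
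\text{(V)}&H(v)+|t|^2.
\end{array}
\]
Clearly $\norm{\psi}_\infty\leq CA\leq n$. Let $u$ and $F$ be given by Lemma
\ref{padding} with $d'=2$. We assume from now on that \eqref{wbounds} and the
conclusions of that lemma hold. The purpose of block (II) is to make $F$
balanced, and it is the only block that can make the dispersion large.

\begin{lem}\label{structure}
The space $F$ is balanced, and $\sigma(F)\leq C\sqrt{n/m}$.
\end{lem}
\begin{proof}
The coordinates in (III) sum to $|x|^2-4x_0^2-|t|^2$. So if $x\in S^{n-1}$, and
the coordinates (III) and (V) of $\psi(x)$ are at most $\delta$ in absolute
value, then
\begin{equation}\label{quarters}
x_0^2,\quad|z|^2,\quad|v|^2,\quad|y|^2+y_0^2\quad
\text{all lie within $2\delta$ of $\tfrac14$.}
\end{equation}
In particular $|x_0z|\geq\frac14-2\delta$. Taking $\delta=|\psi(x)|$ shows that
$|\psi|\geq\frac1{12}$ on the sphere. The bound on $\sigma(F)$ now follows from
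Lemma \ref{padding}(1) and (2).

Blocks (I), (II), and (IV) have mean zero, and the other four coordinates are
bounded by $1$. So $\abs{\int\psi}^2\leq4$. Since $\langle x_0y,w\rangle$ is
odd in $x_0$, we have $\int|\psi|^2\geq\int|w|^2\geq40$. By Lemma
\ref{padding}(1) and (2) again, $F$ is balanced.
\end{proof}

Now let $P=Gu$, where $G$ is an $m\times(m+1)$ Gaussian matrix. Its kernel is
spanned by a uniform unit vector $\gamma$, whose sign we choose so that the
last coordinate is positive. Write $\gamma^{\mathrm I}$ for the part of
$\gamma$ in block (I). Since $l/m\to3/4$, with probability $1-o(1)$ we have
\begin{equation}\label{kernel}
|\gamma^{\mathrm I}|\geq\tfrac12,\qquad\max_j|\gamma_j|\leq m^{-2/5},\qquad
\gamma_{m+1}\geq m^{-3/5}.
\end{equation}
We assume this as well. The real zeros of $P$ are the points with
$u(x)\in\R\gamma$, so they satisfy the hypothesis of the next lemma.

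\begin{lem}\label{sound}
Suppose that $x\in S^{n-1}$ and $|\psi(x)-\theta\gamma|\leq2/n$ for some
$\theta\in\R$. Then $\xi_j:=\mathrm{sign}(v_j)$ is a solution of the instance.
Moreover, \eqref{quarters} holds with $\delta=\eta$, and
\[ \tfrac1{13}\leq|\theta|\leq2,\qquad|v_j|\geq\frac1{4\sqrt s},\qquad
H(v)=O(s^3\eta^2). \]
\end{lem}
\begin{proof}
The lower bound on $|\theta|$ follows from $|\psi(x)|\geq\frac1{12}$. The upper
bound follows from block (I), since $|x_0z|\leq\frac12$ and
$|\gamma^{\mathrm I}|\geq\frac12$. So every coordinate of $\psi(x)$ is at most
$\eta$ in absolute value, and \eqref{quarters} applies. Put
$\alpha:=|v|/\sqrt s\geq1/(3\sqrt s)$. Block (IV) gives
$|v_j^2-\alpha^2|\leq s\eta$, and hence
\begin{equation}\label{boolean}
|v_j-\alpha\xi_j|\leq3s^{3/2}\eta=o(\alpha).
\end{equation}
Block (V) gives $H(v)\leq\eta$. As $L\leq s^4$, we get
$|\sum_{j\in C_i}v_j|\leq2s^2\sqrt\eta$, which is $o(\alpha)$ by
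\eqref{scales}. So the integers $\sum_{j\in C_i}\xi_j$ all vanish. The
remaining two bounds follow from \eqref{boolean}.
\end{proof}

\begin{lem}\label{complete}
If the instance has a solution $\xi$, then $P$ has a real zero.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the closed ball of radius $5/n$ around $\gamma$. For
$b\in\mathcal B$ we have $0.4\leq|b^{\mathrm I}|\leq1.1$, all the coordinates
of $b$ are at most $\eta$ in absolute value, and
$b_{m+1}\geq\frac12m^{-3/5}$. We solve $\psi(X)=b$ in $\R^n$, one block at a
time and continuously in $b$.

Let $b'$ be the first coordinate of $b$ in block (III). Let $x_0$ be the
positive root of $x_0^4+b'x_0^2=|b^{\mathrm I}|^2$, and put
$z:=b^{\mathrm I}/x_0$. This solves (I) and the first equation of (III), and
$x_0^2=|b^{\mathrm I}|+O(\eta)$ lies in $[\frac13,\frac65]$.

Block (IV) and the second equation of (III) form an invertible linear system in
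the unknowns $v_j^2$. Its solution is $v_j^2=x_0^2/s+O(s\eta)>0$. We give $v_j$
the sign $\xi_j$. Then $v_j=\xi_jx_0/\sqrt s+O(s^{3/2}\eta)$, and so
$H(v)=O(s^3\eta^2)$. By \eqref{scales} this is less than $b_{m+1}$, and we
solve (V) with $t:=(\sqrt{b_{m+1}-H(v)},0,\ldots,0)$.

Block (II) now determines $y$. We have $|w(z,t)|\leq2A$ by \eqref{wbounds}, and
$|b|\leq2A$. Hence $|y|^2\leq1/(25x_0^2)\leq3/25$. So the third equation of
(III) has a unique solution $y_0>0$.

We have obtained a continuous map $X:\mathcal B\to\R^n\setminus\{0\}$ with
$\psi(X(b))=b$ and $|X(b)|^2=4x_0^2+O(\eta)\leq5$. Put $\hat X:=X/|X|$. By
Lemma \ref{padding}(1), the map
\[ b\longmapsto\gamma-|X(b)|^2\,(u-\psi)(\hat X(b)) \]
sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $b$.
There $|X(b)|^2u(\hat X(b))=\gamma$, so $\hat X(b)$ is a real zero of $P$.
\end{proof}

For the condition number we use the fact that a $j\times j$ Gaussian matrix $Z$
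satisfies
\begin{equation}\label{SST}
\Prob(\smin(Z)\leq\delta)\leq C\delta\sqrt j
\end{equation}
for all $\delta>0$; see \cite{SST}.

\begin{lem}\label{conditioned}
If $m=n-1$, then $\tilde\kappa(P)\leq n^d$ with probability $1-o(1)$.
\end{lem}
\begin{proof}
Here $A=O(1)$ and $t$ is a single variable. With probability $1-o(1)$ we have
$\norm{G}_{\HS}\leq2n$ and, by \eqref{SST}, $\smin(G)\geq1/n$. Then
$\norm{P}_W\leq4Rn\leq n^{d/2}$. So it suffices to rule out orthogonal unit
vectors $x,a$ with $|P(x)|\leq n^{-2}$ and $|\nabla P(x)a|\leq n^{-2}$.

For such vectors, $u(x)$ and $\nabla u(x)a$ lie within $1/n$ of $\R\gamma$. So
Lemma \ref{sound} applies to $x$, with some $\theta$. By Lemma \ref{bernstein},
applied to $u-\psi$ and to $\psi$, we have $D\psi(x)a=\theta'\gamma+O(1/n)$
with $\theta'=O(1)$. Put $\dot x:=a-\frac{\theta'}{2\theta}x$. Then
$|\dot x|\geq1$, and $D\psi(x)x=2\psi(x)$ gives $D\psi(x)\dot x=O(1/n)$.

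We read this estimate block by block, using the bounds of Lemma \ref{sound}.
Blocks (I) and (III) say that $x_0\dot z+\dot x_0z$ and
$\langle z,\dot z\rangle-x_0\dot x_0$ are $O(1/n)$. Hence $\dot x_0$ and
$\dot z$ are $O(1/n)$. Blocks (III) and (IV) then give $v_j\dot v_j=O(s/n)$, so
$|\dot v|=O(s^2/n)$. Block (V) gives $t\dot t=O(s^2/n)$, while
\[ t^2\geq|\theta|\gamma_{m+1}-2/n-H(v)\geq m^{-3/5}/20. \]
So $\dot t=o(1)$, and block (II) gives $\dot y=o(1)$. Block (II) of $\psi(x)$
has norm at most $3$, so $|y|\leq1/(5|x_0|)=0.4+o(1)$. Then $y_0^2\geq0.08$ by
\eqref{quarters}, and the last equation of (III) gives $\dot y_0=o(1)$. We have
shown that $\dot x=o(1)$, a contradiction.
\end{proof}

We can now finish the proof. Suppose that the instance has a solution. By
Lemmas \ref{structure}, \ref{complete}, and \ref{conditioned}, Lemma
\ref{padding}(3), and Markov's inequality, the structure $F^m$ belongs to the
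class in Theorem \ref{even} with probability $1-o(1)$. An algorithm that solves
this class then returns, with probability at least $\frac12-o(1)$, a point
within $1/n$ of a real zero to which Lemma \ref{sound} applies. Since
$1/n<1/(4\sqrt s)$, the signs of the $v$-coordinates of this point solve the
instance. A proposed solution can be checked directly, so we never accept an
instance without one. Hence $\NP\subseteq\BPP$. \hfill$\blacksquare$

\begin{rem}
The restriction $d\geq20$ comes only from Lemma \ref{padding}. The proof of
Theorem \ref{easy} never uses orthonormality. If one defines dispersion,
balancedness, and Gaussian systems with respect to an arbitrary given basis,
then we may take $u=\psi$, and Corollary \ref{threshold} holds already for
quadrics. \dia
\end{rem}

\section{Proof of Theorem \ref{odd}}
We reduce from the problem {\sc Pure-Circuit}, which is $\PPAD$-complete by
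\cite[Thm.\ 2.1]{DFHM}. An instance has nodes $1,\ldots,s-1$, each of which is
the output of exactly one gate. A solution assigns to each node a value in
$\{0,1,\bot\}$, subject to the following rules for the two types of gate.
\begin{itemize}
\item A NOR gate has inputs $i,i'$ and output $j$. If both inputs are $0$ then
the output is $1$. If some input is $1$ then the output is $0$.
\item A PURIFY gate has input $i$ and outputs $j,j'$. At least one output lies
in $\{0,1\}$. If the input lies in $\{0,1\}$ then both outputs equal it.
\end{itemize}
By taking disjoint copies we may assume that $s$ is large. We attach an affine
function $\ell_j$ on $\R^{s-1}$ to each node. For a NOR gate let
$\ell_j(a):=-a_i-a_{i'}-1$. For a PURIFY gate let $\ell_j(a):=a_i-\frac14$ and
$\ell_{j'}(a):=a_i+\frac14$. Let $\Phi=(\Phi_1,\ldots,\Phi_{s-1})$ consist of
the quintic forms in $v=(v_0,\ldots,v_{s-1})$ given by
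\[ \Phi_j(v):=v_j^5-v_0^5\,\ell_j(v_1/v_0,\ldots,v_{s-1}/v_0). \]

\begin{lem}\label{core}
If $|v|=1$ and $|\Phi(v)|\leq s^{-4}$, then $v_0\neq0$. Put $a_j:=v_j/v_0$, and
give node $j$ the value $1$ if $a_j\geq0.6$, the value $0$ if $a_j\leq-0.6$,
and the value $\bot$ otherwise. This is a solution.
\end{lem}
\begin{proof}
Let $\mu:=\max_{j\geq1}|v_j|$. Then $\mu^5\leq v_0^4(2\mu+|v_0|)+s^{-4}$. If
$|v_0|<\mu/2$, this gives $\mu^5\leq2s^{-4}$, whereas $\mu\geq s^{-1/2}$. So
$|v_0|\geq\mu/2$, and hence $|v_0|\geq1/(2\sqrt s)$. Therefore
$|a_j^5-\ell_j(a)|\leq0.05$ for all $j$.

The number $\beta:=\max_j|a_j|$ satisfies $\beta^5\leq2\beta+1.05$, so
$\beta\leq1.35$. Since $0.6^5<0.1$, node $j$ has value $1$ whenever
$\ell_j(a)\geq0.15$, and value $0$ whenever $\ell_j(a)\leq-0.15$. At a NOR
gate, two inputs of value $0$ give $\ell_j(a)\geq0.2$, and one input of value
$1$ gives $\ell_j(a)\leq-0.6+1.35-1=-0.25$. At a PURIFY gate, one of the
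numbers $a_i\pm\frac14$ has absolute value at least $\frac14$. If
$|a_i|\geq0.6$ then both do, and both have the sign of $a_i$.
\end{proof}

We now hide $\Phi$ in a map whose norm is nearly constant. Let $n:=s^{50}$,
write $x=(z,v)\in\R^{n-s}\times\R^s$, and put
\[ \psi(x):=\Big(|x|^6z,\ \ \frac{|x|^2}{4s}\,\Phi(v),\ \ |v|^6v\Big)
\in\R^M,\qquad M:=n+s-1. \]
On the sphere we have $2^{-7}\leq|\psi|^2\leq3$. We may assume that
$\eps\leq1$. Fix a polynomial $q$ with rational coefficients, depending only on
$\eps$, such that $|q(\tau)\sqrt\tau-1|\leq\eps/4$ on $[2^{-7},3]$. After
multiplying its terms by powers of $|x|^2$, the map $q(|\psi|^2)\psi$ becomes
homogeneous of odd degree $d':=7+14\deg q$, and its values on the sphere do not
change. Let $d_0:=d'+18$, and apply Lemma \ref{padding} to this map. With
probability $1-o(1)$ we obtain $u$ and $F\subseteq H_d$ with
\[ \sigma(F)\leq(1+o(1))\,\frac{1+\eps/4}{1-\eps/4}\leq1+\eps. \]

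Let $P=Gu$, where $G$ is an $(n-1)\times M$ Gaussian matrix. Then $\ker G$ is a
uniformly random subspace of dimension $s$, so we may realize it as the range
of an $M\times s$ Gaussian matrix $Z$. Let $Z_1,Z_2,Z_3$ be the groups of rows
of $Z$ that correspond to the three blocks of $\psi$. By the standard bounds on
extreme singular values \cite[Cor.\ 5.35]{V} and by \eqref{SST}, with
probability $1-o(1)$ all the singular values of $Z$ lie in
$[\sqrt n/2,2\sqrt n]$, and
\[ \norm{Z_2}\leq3\sqrt s,\qquad\norm{Z_3}\leq3\sqrt s,\qquad
\smin(Z_3)\geq1/s. \]

Let $x$ be any real zero of $P$. Since $q\geq0.4$ on $[2^{-7},3]$, Lemma
\ref{padding}(1) gives $|\psi(x)-Zb|\leq3/n$ for some $b\in\R^s$. Then
$c/\sqrt n\leq|b|\leq C/\sqrt n$, and the last two blocks of $\psi$ yield
\[ |\Phi(v)|\leq\frac{Cs^{3/2}}{\sqrt n}\qquad\text{and}\qquad
\frac{c}{s\sqrt n}\leq|v|^7\leq\frac{C\sqrt s}{\sqrt n}. \]
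So $v$ is small but not zero, and a quintic in $v$ is nearly as small as
$|v|^7$. More precisely,
\[ |\Phi(v/|v|)|=|v|^2\,\frac{|\Phi(v)|}{|v|^7}\leq
Cs^{5/2}\Big(\frac sn\Big)^{1/7}=Cs^{-9/2}. \]
Also $|v|\geq n^{-1/7}$. Thus, if $(z',v')$ is within $1/n$ of $x$, then
$v'/|v'|$ is within $2n^{-6/7}$ of $v/|v|$. As
$\norm{\Phi}_\infty\leq4\sqrt s$, Lemma \ref{bernstein} gives
$|\Phi(v'/|v'|)|\leq s^{-4}$.

By Lemma \ref{core}, an algorithm as in the theorem therefore produces a
solution of {\sc Pure-Circuit} with probability at least $\frac12-o(1)$.
Solutions can be checked, so we may repeat the trial. \hfill$\blacksquare$

\section{Proof of Theorem \ref{sparse}}
The idea, as in Viro's patchworking, is to separate scales until the
coefficients hardly matter. We are not free to choose the coefficients, so the
system must manufacture its own large parameter $T$.

Let the formula have $s$ variables and $L$ clauses. Assume that $N:=s+L$ is
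large, and put $k:=\lceil10\log_2N\rceil$. In the following equations, each
occurrence of $a$, $b$, or $c$ is a new independent standard Gaussian.
\begin{align}
&au_0+b=0,\qquad au_j+bu_{j-1}^2=0\quad(1\leq j\leq k),\label{t1}\\
&aTu_k+bu_k^2+c=0,\label{t2}\\
&ax_i^2+bTx_i+c=0,\qquad ax_i\bar x_i+b=0\quad(1\leq i\leq s).\label{t3}
\end{align}
The unknowns $x_i$ and $\bar x_i$ represent the $i$th variable and its
negation. For each clause, with literals $\ell_1,\ell_2,\ell_3$ among these
unknowns, we add $N$ equations
\begin{equation}\label{t4}
az^2+bT^2\ell_1\ell_2\ell_3\,z+c=0,
\end{equation}
each with its own new unknown $z$. The system is triangular, with $n$ equations
in $n$ unknowns, where $N\leq n\leq2N^2$. Put $\Lambda:=n^2$. With probability
$1-O(1/n)$ the following hold.
\begin{enumerate}
\item[(a)] All the coefficients have absolute value in $[1/\Lambda,\Lambda]$.
\item[(b)] For each clause, at least one of its equations \eqref{t4} has
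$ac>0$.
\item[(c)] The solution of \eqref{t1} satisfies $\big|\log|u_k|\big|\geq2^k/n$.
\end{enumerate}
The first two claims follow from union bounds. For the third, note that
$2^{-k}\log|u_k|$ is the sum of $\log|u_0|$, which has a bounded density, and
an independent random variable.

Assume (a), (b), and (c). Since $2^k/n\geq n^3$, one of $|u_k|$ and $1/|u_k|$
is at least $e^{n^3}$. So \eqref{t2} gives
$|T|=|bu_k+c/u_k|/|a|\geq\Lambda^{100}$. Each quadratic in \eqref{t3} then has
two simple real roots, whose absolute values are within a factor $2\Lambda^2$
of $|T|$ and of $1/|T|$. The corresponding values of $|\bar x_i|$ are within a
factor $2\Lambda^4$ of $1/|T|$ and of $|T|$. Calling a literal true when it is
large, we identify the real solutions of \eqref{t1}--\eqref{t3} with the $2^s$
truth assignments.

If a clause has $j$ true literals, then $Y:=T^2\ell_1\ell_2\ell_3$ has absolute
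value within a factor $8\Lambda^{12}$ of $|T|^{2j-1}$. The discriminant of
\eqref{t4} is $b^2Y^2-4ac$. It is positive if $j\geq1$, and it has the sign of
$-ac$ if $j=0$. By (b), an assignment extends to a real root exactly when it
satisfies every clause. At such a root each equation has a nonzero derivative
with respect to its new unknown, so the root is nonsingular.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{BP} Carlos Beltr\'an and Luis Miguel Pardo, {\sl ``Smale's 17th
problem: Average polynomial time to compute affine and projective
solutions,''} J.\ Amer.\ Math.\ Soc.\ 22 (2009), pp.\ 363--385.

\bibitem{BBHR} Shant Boodaghians, Joshua Brakensiek, Samuel B.\ Hopkins, and
Aviad Rubinstein, {\sl ``Smoothed complexity of 2-player Nash equilibria,''}
Proceedings of FOCS 2020.

\bibitem{BC} Peter B\"urgisser and Felipe Cucker, {\sl ``On a problem posed by
Steve Smale,''} Ann.\ of Math.\ 174 (2011), pp.\ 1785--1836.

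\bibitem{BCL} Peter B\"urgisser, Felipe Cucker, and Pierre Lairez, {\sl ``Rigid
continuation paths II. Structured polynomial systems,''} Forum Math.\ Pi 11
(2023).

\bibitem{CDT} Xi Chen, Xiaotie Deng, and Shang-Hua Teng, {\sl ``Settling the
complexity of computing two-player Nash equilibria,''} J.\ ACM 56 (2009),
no.\ 3.

\bibitem{Cucker} Felipe Cucker, {\sl ``Approximate zeros and condition
numbers,''} J.\ Complexity 15 (1999), pp.\ 214--226.

\bibitem{DFHM} Argyrios Deligkas, John Fearnley, Alexandros Hollender, and
Themistoklis Melissourgos, {\sl ``Pure-Circuit: Tight inapproximability for
PPAD,''} arXiv:2209.15149.

\bibitem{EPR} Alperen A.\ Erg\"ur, Grigoris Paouris, and J.\ Maurice Rojas,
{\sl ``Smoothed analysis for the condition number of structured real polynomial
systems,''} arXiv:1809.03626.

\bibitem{Lairez} Pierre Lairez, {\sl ``A deterministic algorithm to compute
approximate roots of polynomial systems in polynomial average time,''} Found.\
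Comput.\ Math.\ 17 (2017), pp.\ 1265--1292.

\bibitem{Ledoux} Michel Ledoux, {\sl The Concentration of Measure Phenomenon,}
Mathematical Surveys and Monographs 89, American Mathematical Society, 2001.

\bibitem{MS1} Andrea Montanari and Eliran Subag, {\sl ``On Smale's 17th problem
over the reals,''} arXiv:2405.01735.

\bibitem{MS2} Andrea Montanari and Eliran Subag, {\sl ``Solving systems of
random equations via first and second-order optimization algorithms,''}
arXiv:2306.13326.

\bibitem{MS3} Andrea Montanari and Eliran Subag, {\sl ``Tight Lipschitz
hardness for solving random polynomial equations,''} arXiv:2611.28390.

\bibitem{OS} Samet Oymak and Mahdi Soltanolkotabi, {\sl ``Overparameterized
nonlinear learning: Gradient descent takes the shortest path?,''}
arXiv:1812.10004.

\bibitem{PPR} Grigoris Paouris, Kaitlyn Phillipson, and J.\ Maurice Rojas,
{\sl ``A faster solution to Smale's 17th problem I: Real binomial systems,''}
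Proceedings of ISSAC 2019; arXiv:1901.09739.

\bibitem{PT} Boris Polyak and Andrey Tremba, {\sl ``New versions of Newton
method: step-size choice, convergence domain and under-determined
equations,''} arXiv:1703.07810.

\bibitem{RV} Mark Rudelson and Roman Vershynin, {\sl ``Hanson-Wright inequality
and sub-gaussian concentration,''} Electron.\ Commun.\ Probab.\ 18 (2013),
no.\ 82; arXiv:1306.2872.

\bibitem{SST} Arvind Sankar, Daniel A.\ Spielman, and Shang-Hua Teng,
{\sl ``Smoothed analysis of the condition numbers and growth factors of
matrices,''} SIAM J.\ Matrix Anal.\ Appl.\ 28 (2006), pp.\ 446--476.

\bibitem{Schaefer} Thomas J.\ Schaefer, {\sl ``The complexity of satisfiability
problems,''} Proceedings of STOC 1978, pp.\ 216--226.

\bibitem{Smale} Steve Smale, {\sl ``Mathematical problems for the next
century,''} Math.\ Intelligencer 20 (1998), no.\ 2, pp.\ 7--15.

\bibitem{V} Roman Vershynin, {\sl ``Introduction to the non-asymptotic analysis
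of random matrices,''} in Compressed Sensing, pp.\ 210--268, Cambridge
University Press, 2012.

\end{thebibliography}
\end{document}
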